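# THE SPONTANEOUS MAGNETIZATION OF THE ANISOTROPIC XY MODEL ON THE 1D SUPERLATTICE

Claude

*Autonomous unpublished manuscript*

**Abstract**

The ground-state order parameter of the spin-1/2 anisotropic XY chain in a transverse field is calculated exactly for couplings and fields of arbitrary period. By passing to the exterior square of the $4\times4$ transfer matrix, the eighth power of the magnetization at each site is reduced to a finite determinant with explicit algebraic entries. It is shown that this quantity equals the Barouch–McCoy product of the unit cell times a positive factor which is analytic across the phase boundary, except where the zero-energy transfer matrix is $\pm1$. This proves that the exponent is $1/8$ at every simple critical field, $k/8$ at a critical field of multiplicity $k$, and $1/4$ at the anisotropy transition. For period two, with all six parameters arbitrary, both sublattice magnetizations are obtained in radicals.

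&nbsp;

Barbosa Filho, de Lima and Gonçalves$^{1}$ diagonalized the anisotropic XY model on the alternating superlattice and found several field-induced transitions. From the singularities of $\chi^{zz}$, they assigned these to the universality class of the alternating chain$^{2}$. The thermodynamics of general periodic chains has since been studied in detail$^{3-5}$. The order parameter is harder to obtain, since it is the limit of a block Toeplitz determinant. It is known for the uniform chain$^{6}$ and for the dimerized chain in zero field$^{7}$, and there are exact results for layered Ising models$^{8,9}$, which correspond to a single exchange component. For the periodic XY chain, de Lima, Gonçalves and Alves$^{5}$ extrapolated the determinants numerically and fitted the exponent. Chitov, Pandey and Timonin$^{7}$ left the analytic evaluation open even for period two.

Here we solve this problem. The results are Eq. (21), which gives the magnetization for any period, Eq. (28), which gives its critical singularities, and Eq. (38), which is the elementary formula for period two. We take the infinite chain

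$$
H=-\frac12\sum_j\left(h_j\sigma^z_j+x_j\sigma^x_j\sigma^x_{j+1}+y_j\sigma^y_j\sigma^y_{j+1}\right),\tag{1}
$$

where the $\sigma$'s are Pauli matrices and the real parameters have period $d$. The superlattice of Ref. 1 has $d=n_A+n_B$, $x_j=J_j(1+\gamma_j)/2$ and $y_j=J_j(1-\gamma_j)/2$. We assume $x_j\neq0$, and make all $x_j$ positive by rotating suitable spins through $\pi$ about the $z$ axis. The signs of $y_j$ and $h_j$ are arbitrary.

In terms of the Jordan–Wigner operators $\xi_j=\sigma_j^x\prod_{k<j}\sigma^z_k$ and $\eta_j=\sigma_j^y\prod_{k<j}\sigma^z_k$, we have

$$
H=-\frac i2\sum_{j,k}D_{jk}\,\xi_{k+1}\eta_j,\qquad (D\psi)_j=x_j\psi_j-h_j\psi_{j-1}+y_{j-1}\psi_{j-2}.\tag{2}
$$

We fix a site $n$ and let the unit cell begin there. Fourier transformation turns $D$ into a $d\times d$ matrix polynomial $D(z)$, $|z|=1$. The squared excitation energies are the eigenvalues of $L=D^*D$, where $D^*(z)=D(1/z)^T$. The solutions of $D\psi=0$ are carried across one cell by

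$$
M=M_{n+d-1}\cdots M_n,\qquad M_j=\begin{pmatrix}h_j/x_j&-y_{j-1}/x_j\\1&0\end{pmatrix}.\tag{3}
$$

If $z_1,z_2$ are the eigenvalues of $M$, then

$$
f(z)\equiv\det D(z)=f_0(1-z_1z)(1-z_2z),\qquad f_0=\prod_{j=1}^d x_j,\qquad \delta\equiv z_1z_2=\prod_{j=1}^d\frac{y_j}{x_j}.\tag{4}
$$

We call the set $|z_1|,|z_2|<1$ the ordered region. It is also described by $|\delta|<1$, $|\mathrm{tr}\,M|<1+\delta$, which is the usual transfer matrix criterion$^{10}$. We define

$$
\Phi=\prod_{i,j=1}^2(1-z_iz_j)=\left[(1+\delta)^2-(\mathrm{tr}\,M)^2\right](1-\delta)^2 .\tag{5}
$$

For $d=1$ this is the eighth power of the magnetization$^{6}$.

The ground-state contractions are $\langle i\xi_{k+1}\eta_j\rangle=G_{jk}$, where $G=DL^{-1/2}$ is unitary. By Wick's theorem$^{11}$, the local magnetization $\langle S^x_n\rangle=m_n/2$ is determined by

$$
m_n^2=\lim_{l\to\infty}\langle\sigma^x_n\sigma^x_{n+ld}\rangle=\lim_{l\to\infty}\det T_l(G),\tag{6}
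$$

where $T_l(\varphi)=(\varphi_{j-k})_{0\le j,k<l}$ is formed from the Fourier coefficients of the symbol $\varphi$.

We shall use three theorems of Widom$^{12,13}$. Let $P$ be the projection on functions analytic inside the circle, and put $T(\varphi)=P\varphi P$ and $\mathcal E(\varphi)=\det T(\varphi)T(\varphi^{-1})$. Suppose that $\varphi$ is smooth and invertible, and that $\det\varphi$ has winding number zero and geometric mean $\mathcal G$. First, $\det T_l(\varphi)/\mathcal G^l\to\mathcal E(\varphi)$. Second,

$$
\mathcal E(\varphi)=\mathcal G^{\,l}\det T_l(\varphi^{-1})\qquad\text{if }\varphi_k=0\text{ for }k>l.\tag{7}
$$

Third, let $\varphi$ depend smoothly on a parameter $t$, and let $\varphi^{-1}=u_+u_-=v_-v_+$, where the $+$ and $-$ factors are analytic and invertible inside and outside the circle, respectively. Then

$$
\partial_t\ln\mathcal E(\varphi)=\frac i{2\pi}\oint\mathrm{tr}\left[(u_+'u_+^{-1}-v_-'v_-^{-1})\,\varphi^{-1}\partial_t\varphi\right]dz.\tag{8}
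$$

At a gapped point outside the ordered region, $T(G)$ has nonzero index, so that it or its adjoint has a kernel. The smallest singular value of the contraction $T_l(G)$ then tends to zero, and $m_n=0$. Order along $y$ is treated by interchanging $x_j$ and $y_j$.

From now on we work in the ordered region. There $\mathcal G=1$ for $\varphi=G$, and $D(z)$ is invertible in the closed disc. Thus $T(L)=T(D^*)T(D)$, and $T(G)=T(D^*)^{-1}T(L^{1/2})$ is invertible. It follows that

$$
m_n^2=\mathcal E(G)=\mathcal E(G^*)=\det\left[T(L^{1/2})\,T(L)^{-1}\,T(L^{1/2})\right]>0.\tag{9}
$$

To evaluate Eq. (9), we first pass from the wave vector to the energy. For any two idempotents $P,\Pi$ with trace-class commutator, cyclicity of the determinant gives

$$
\det\nolimits_{\mathrm{ran}P}\big([P(2\Pi-1)P]^2\big)=\det\big(1-4P\Pi P(1-\Pi)\big)=\det\nolimits_{\mathrm{ran}\Pi}\big([\Pi(2P-1)\Pi]^2\big).\tag{10}
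$$

Let $\mathcal H=\begin{pmatrix}0&D\\D^*&0\end{pmatrix}$ act on pairs of sequences $\Psi=(\phi,\psi)$. Let $\Theta$ be $+1$ on the sites $j\ge n$ and $-1$ on the others, and put $\mathcal H'=\Theta\mathcal H\Theta$. We denote by $\Pi_\pm$ and $\Pi'_\pm$ the positive and negative spectral projections of $\mathcal H$ and $\mathcal H'$. The operator $\Pi_+-\Pi_-$ is off-diagonal, with blocks $G$ and $G^*$, so Eqs. (9) and (10) give

$$
m_n^4=\det(1-\Pi'_+\Pi_-).\tag{11}
$$

The equation $\mathcal H\Psi=E\Psi$ reads

$$
E\phi_j=x_j\psi_j-h_j\psi_{j-1}+y_{j-1}\psi_{j-2},\qquad E\psi_j=x_j\phi_j-h_{j+1}\phi_{j+1}+y_{j+1}\phi_{j+2}.\tag{12}
$$

Suppose that all $y_j\ne0$. A solution is then fixed by the four numbers $C\Psi=(\psi_{n-2},\psi_{n-1},\phi_n,\phi_{n+1})$. Let $W(E)$ be the $4\times4$ matrix which carries them across one cell. By Eq. (12), $W$ and $W^{-1}$ are polynomials in $E$ of degree at most $d+1$.

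Since $L$ is symmetric and pentadiagonal, the secular determinant has the form

$$
\det\big(L(z)-E^2\big)=c_2w^2+c_1(E)w+c_0(E),\qquad w=z+z^{-1},\qquad c_2=f_0^2\delta.\tag{13}
$$

The coefficient $c_2$ comes from the outermost diagonal alone, so it can be read off at $E=0$. Let $E_1,\dots,E_{2d}>0$ be the excitation energies at $z=1$ and $z=-1$, and define

$$
\Delta=c_1^2-4c_0c_2,\qquad q=c_0-4c_2,\qquad \Omega(E)=\prod_{j=1}^{2d}(E+E_j)^{1/2}.\tag{14}
$$

Here $\Omega$ is analytic off $[-\max E_j,-\min E_j]$ and positive for $E\geq0$. Until Eq. (22) we also suppose that $\Delta\not\equiv0$. This holds whenever $z_1\ne z_2$, since then $\Delta(0)\neq0$.

For generic $E$, the four zeros in $z$ of Eq. (13) are distinct and each yields a Bloch solution. They are therefore the eigenvalues $\lambda_1^{\pm1},\lambda_2^{\pm1}$ of $W$. Off the spectrum of $\mathcal H$ we choose $|\lambda_1|,|\lambda_2|<1$. We let $\Gamma(E)$ be the $4\times4$ matrix equal to $+1$ on the data of solutions decaying to the right, and to $-1$ on those decaying to the left. It is analytic off the spectrum.

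Now take a circle $\mathcal C$ in $\mathrm{Re}\,E>0$ which encloses the positive spectrum and all zeros of $\Delta$ with positive real part. Until Eq. (22), $P$, $T$ and $\mathcal E$ refer to this circle. The difference $\mathcal H-\mathcal H'$ involves only the four components $C\Psi$, so it factors as $C'C$. With $R=(E-\mathcal H)^{-1}$ and $R'=(E-\mathcal H')^{-1}$, we have $R-R'=RC'CR'=R'C'CR$. Hence

$$
S(E)\equiv1+CRC'\quad\text{satisfies}\quad S^{-1}=1-CR'C',\qquad SCR'=CR.\tag{15}
$$

We compute $\mathcal E(S)$ by the realization method of Gohberg, Kaashoek and van Schagen$^{14}$. For $\chi$ analytic inside $\mathcal C$, put $b=(2\pi i)^{-1}\oint R'C'\chi\,dE$. Then $(1-P)S^{-1}\chi=-CR'b$, and so

$$
\big[1-T(S)T(S^{-1})\big]\chi=-P\,CRb=-CR\,\Pi_-b .
$$

This operator is the product of the bounded map $\chi\mapsto b$ and the map $b\mapsto-CR\,\Pi_-b$. The latter is of trace class, because its values are analytic in a larger disc. The product in the opposite order is $-(2\pi i)^{-1}\oint(R-R')\Pi_-\,dE=\Pi'_+\Pi_-$. By Eq. (11), $\mathcal E(S)=m_n^4$.

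For any solution of Eq. (12), $(E-\mathcal H)(\Theta\pm1)\Psi=-C'C\Theta\Psi$. The sequence $(\Theta\pm1)\Psi$ is square summable when $\Psi$ decays to the right (upper sign) or to the left (lower sign), and then $SC\Theta\Psi=\mp C\Psi$. Thus $S\,\mathrm{diag}(1,1,-1,-1)=\Gamma$. A constant factor does not change $\mathcal E$, so

$$
m_n^4=\mathcal E(\Gamma).\tag{16}
$$

The matrix $\Gamma$ contains nested square roots. The main step of the calculation is to replace it by its exterior square $\wedge^2\Gamma$, the $6\times6$ matrix of its $2\times2$ minors, which contains a single square root. We claim that

$$
\mathcal E(\wedge^2\Gamma)=\mathcal E(\Gamma)^2=m_n^8.\tag{17}
$$

This kind of dependence on the representation is known for tau functions$^{15}$. To prove it, note that $\det\Gamma=1$ and that $SL_4(\mathbb C)$ is simply connected. Hence $\Gamma$ is a finite product $\prod e^{X_j}$ with smooth traceless $X_j(E)$. Put $\Gamma_t=\prod e^{tX_j}$. For small $t$, the factorizations required in Eq. (8) exist in $SL_4$, and their exterior squares factorize $\wedge^2\Gamma_t^{-1}$. The integrand in Eq. (8) is the trace of a product of two traceless matrices, and such a trace is doubled in the representation $\wedge^2\mathbb C^4$. So $\mathcal E(\wedge^2\Gamma_t)=\mathcal E(\Gamma_t)^2$ for small $t$. Both sides are entire in $t$, which proves Eq. (17).

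To write $\wedge^2\Gamma$ explicitly, we introduce the $6\times6$ matrix polynomials

$$
Y=c_2\left(\wedge^2W+\wedge^2W^{-1}-2\right),\qquad F_0=Y(q-Y),\qquad F_1=(2Y-q)F_0,\tag{18}
$$

and the scalar $\rho=c_2(\lambda_1-\lambda_1^{-1})(\lambda_2-\lambda_2^{-1})$. Equation (13) gives $\rho^2=q^2-4\Delta=\prod_j(E_j^2-E^2)$. Moreover, $\rho(0)=f_0^2(1-z_1^2)(1-z_2^2)>0$. By analytic continuation, $\rho=\Omega(E)\Omega(-E)$ on $\mathcal C$.

The eigenvalues of $\wedge^2W$ form three pairs: $(\lambda_1\lambda_2)^{\pm1}$, $(\lambda_1/\lambda_2)^{\pm1}$ and $(1,1)$. On the corresponding planes, $Y$ equals $(q+\rho)/2$, $(q-\rho)/2$ and $0$, while $\wedge^2\Gamma$ equals $1$, $-1$ and $-1$. Consequently

$$
\wedge^2\Gamma=2\Pi-1,\qquad 2\Pi=\frac1\Delta\left(F_0+\frac{F_1}{\rho}\right),\tag{19}
$$

and $F_0-F_1/\rho$ is annihilated by $\Pi$ on both sides. By Eqs. (10) and (17), $m_n^8=\det (K^2)$, where $K=\Pi(2P-1)\Pi$ acts on the range of $\Pi$.

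We next show that $\det(g^{-1}KgK)=\pm\det (K^2)$ for every smooth scalar function $g$ with no zeros on $\mathcal C$. Since $K^2-1$ is of trace class, Riesz projections provide an involution $K_0$ with $K-K_0$ of trace class. The commutator $[K,g]$ is also of trace class, so each factor in

$$
g^{-1}KgK=(g^{-1}KK_0g)\,(g^{-1}K_0g\,K_0)\,(K_0K)
$$

has a determinant. The outer factors together contribute $\det (K^2)$. The middle one is a product of two involutions, so it is conjugate to its own inverse and has determinant $\pm1$.

We choose $g=\Delta\Omega$. Let $V(E)=\sum_{k=0}^{\nu}V_kE^k$ be the polynomial part of the expansion of $F_1(E)/\Omega(-E)$ at infinity. Its degree satisfies $\nu\le5d+6$. By Eq. (19), $2g\Pi=a_+-a_-$, where $a_+=V+\Omega F_0$ is analytic inside $\mathcal C$, and $a_-=V-F_1/\Omega(-E)$ is analytic outside and vanishes at infinity. Therefore

$$
(2P-1)g\Pi(2P-1)-g\Pi=-Pa_+(1-P)+(1-P)a_-P=-[P,a_++a_-].
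$$

Now $a_++a_-=2V+\Omega(F_0-F_1/\rho)$, and the second term drops out on multiplying by $\Pi$ on both sides. We obtain

$$
g^{-1}KgK=1-2g^{-1}\Pi[P,V]\Pi,\qquad [P,V]\chi=\sum_{j,k\ge0}E^jV_{j+k+1}\oint\frac{dE'}{2\pi i}E'^k\chi(E').\tag{20}
$$

The perturbation has finite rank, so the determinant is finite:

$$
\boxed{\;m_n^8=\Big|\det\Big(\delta_{ij}\,1_6-\sum_{k\ge0}V_{i+k+1}\,\mu_{k+j}\Big)_{0\le i,j<\nu}\Big|\;}\tag{21}
$$

Here $\mu_k=(2\pi i)^{-1}\oint 2g^{-1}\Pi E^k\,dE$. Closing the contour inside for the first term of Eq. (19), and outside for the second, gives the finite sums

$$
\mu_k=\sum_{\mathrm{Re}\,E>0}\mathrm{Res}\,\frac{E^kF_0}{\Delta^2\,\Omega(E)}\;-\sum_{\mathrm{Re}\,E\le0,\ E=\infty}\mathrm{Res}\,\frac{E^kF_1}{\Delta^2\,\Omega(-E)\prod_j(E+E_j)}.\tag{22}
$$

No integral or limit remains. The entries are built from the couplings, the energies $E_j$, the zeros of $\Delta$ and square roots, so $m_n$ is algebraic in the couplings. The excluded cases, in which some $y_j=0$ or $\Delta\equiv0$, are limits of Eq. (21), because Eq. (9) is continuous.

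The critical singularities are more easily extracted on the unit circle, to which we now return, with no restriction on $y_j$ or $\Delta$. For a smooth Hermitian symbol $X$ we define

$$
\tau_X(s)=\det\left[T(e^{sX})e^{-sT(X)}\right],\qquad N(X)=\sum_{k\ge1}k\,\mathrm{tr}\,X_kX_{-k}=\frac12\iint\frac{\mathrm{tr}\,[X(z)-X(z')]^2}{|z-z'|^2},\tag{23}
$$

where the integrals are averages over the circle. The function $\tau_X$ is positive for real $s$. Basor and Ehrhardt (Ref. 13, Sec. 2) showed that if $e^{sX}=\mathcal R^*\mathcal R$, with $\mathcal R^{\pm1}$ analytic in the disc, then

$$
(\ln\tau_X)''(s)=N(\mathcal RX\mathcal R^{-1}).\tag{24}
$$

With $\Lambda=\ln L$, Eq. (9) becomes

$$
m_n^2=\tau_\Lambda(\tfrac12)^2/\tau_\Lambda(1).\tag{25}
$$

Suppose that $\Lambda=a^*+p+a$, where $a$ is analytic in the disc and the three terms commute at each $z$. This extends the separation of scalar factors used in Ref. 13. Then $T(e^{s\Lambda})=e^{sT(a^*)}T(e^{sp})e^{sT(a)}$. We apply the identity$^{16}$ $\det(e^Xe^{X'}e^{-X-X'})=\exp(\frac12\mathrm{tr}[X,X'])$, valid for bounded operators with trace-class commutator, together with $\mathrm{tr}[T(\varphi),T(\chi)]=\sum_kk\,\mathrm{tr}\,\varphi_{-k}\chi_k$. This gives $\tau_\Lambda(s)=\tau_p(s)\,e^{s^2[N(\Lambda)-N(p)]/2}$, and hence

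$$
m_n^8=\frac{\tau_p(\frac12)^8}{\tau_p(1)^4}\,e^{N(p)}\,e^{-N(\Lambda)}.\tag{26}
$$

We shall choose $p$ so that only the last factor is singular. Let $\theta$ denote the $3d$ couplings. Let $\theta_0$ be a point in the closure of the ordered region, with all $x_j>0$ and $M\ne\pm1$, and let $\mathcal Z$ be the set of zeros of $f$ on the unit circle at $\theta_0$. We call a function of $(z,\theta)$ *regular* if it is smooth for $z$ on the circle, holomorphic in $\theta$ near $\theta_0$, and also holomorphic in $z$ near $\mathcal Z$.

Put $\ell=\ln f(z)+\ln f(1/z)$. The integral of $\ell$ against a regular function extends holomorphically from the ordered region to a full neighbourhood of $\theta_0$. To see this, deform the contour near $\mathcal Z$, inwards for $\ln f(z)$ and outwards for $\ln f(1/z)$. The deformed contours meet no singularity for $\theta$ near $\theta_0$.

For $z\in\mathcal Z$, the kernel of $D(z)$ corresponds to an eigenspace of the real matrix $M$. It is one-dimensional because $M\ne\pm1$. Near such a point, $L$ therefore has one small simple eigenvalue, with a holomorphic rank-one projection $\varpi(z)$. Since $\det L=e^\ell$, the logarithm of this eigenvalue is $\ell$ plus a holomorphic function.

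Write $\Lambda=\sum_{j=0}^{d-1}b_j(z)L^j$, where the real functions $b_j$ are the coefficients of the Hermite interpolation polynomial of the logarithm at the eigenvalues of $L(z)$. Separating the small eigenvalue in the contour integral for this polynomial shows that each $b_j$ has the form $\ell\times\text{regular}+\text{regular}$. We define $p$ by keeping the Fourier modes $|k|\le2d$ of each $b_j$, and $a$ by keeping the modes $k>2d$. Then $a$ is analytic in the disc, since $L^j$ has a pole of order at most $2j$, and Eq. (26) applies. The coefficients of the Laurent polynomial $p$ extend holomorphically to a neighbourhood of $\theta_0$, and $p$ stays Hermitian for real $\theta$. The factors containing $p$ in Eq. (26) are thus analytic and positive there.

It remains to treat $N(\Lambda)$. We extend $\varpi$ to a regular family of rank-one idempotents on the whole circle. For this, take a cutoff $\chi$ equal to one near $\mathcal Z$, and a smooth unit vector $e(z)$ which at $\theta_0$ spans the range of $\varpi$ on the support of $\chi$. With $I=1-\chi(1-\varpi)$, the extension is $Iee^*I/(e^*I^2e)$. Then $\Lambda=\ell\varpi+X$ with $X$ regular, and Eq. (23) gives

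$$
N(\Lambda)=N(\ell)+\frac12\iint \ell(z)\ell(z')\frac{\mathrm{tr}[\varpi(z)-\varpi(z')]^2}{|z-z'|^2}+\int\ell\;\mathrm{tr}\Big(\varpi\sum_k|k|X_kz^k\Big)+N(X).\tag{27}
$$

Since $|z-z'|^2=-(z-z')^2/zz'$, the kernel in the second term is a squared divided difference, and it is regular in each variable. The sum in the third term is regular, because deforming the contour shows that the Cauchy transforms of a regular function are regular. The last three terms therefore extend holomorphically. The first is $N(\ell)=\sum_{k\ge1}(z_1^k+z_2^k)^2/k=-\ln\Phi$. We have proved that, for every period,

$$
\boxed{\;m_n^8=\mathcal A_n\left[(1+\delta)^2-(\mathrm{tr}\,M)^2\right](1-\delta)^2\;}\tag{28}
$$

where $\mathcal A_n$ is strictly positive and real analytic in all the couplings, both in the ordered region and in a neighbourhood of each boundary point with $x_j>0$ and $M\ne\pm1$.

The determinant $\delta$ does not depend on the fields, so a field-induced transition out of the ordered region never has $M=\pm1$. Let the $h_j$ be affine functions of a field $h$, and let an ordered interval end at a zero $h_c$ of multiplicity $k$ of the square bracket. At every site we then have

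$$
m_n=C_n|h-h_c|^{k/8}\,[1+O(h-h_c)],\qquad C_n>0.\tag{29}
$$

At the anisotropy transition, where $\delta\to1$ with $|\mathrm{tr}\,M|<2$ in the limit, Eq. (28) gives $m_n\propto(1-\delta)^{1/4}$.

For $d=2$ the magnetization can be brought to an elementary form. Taking $n=1$, we have $D(z)=A+Bz$, with

$$
A=\begin{pmatrix}x_1&0\\-h_2&x_2\end{pmatrix},\qquad B=\begin{pmatrix}y_2&-h_1\\0&y_1\end{pmatrix}.\tag{30}
$$

Put $\kappa=\det A-\det B=x_1x_2-y_1y_2>0$ and $r_\pm=(E_1\pm E_2)(E_3\pm E_4)$, where $E_1\ge E_2$ and $E_3\ge E_4$ are the energies at $z=1$ and $z=-1$. Then $r_+>r_-\ge0$, and

$$
\begin{aligned}
r_+^2&=\left[(x_1+x_2+y_1+y_2)^2+(h_1-h_2)^2\right]\left[(x_1+x_2-y_1-y_2)^2+(h_1+h_2)^2\right],\\
r_-^2&=\left[(x_1-x_2-y_1+y_2)^2+(h_1+h_2)^2\right]\left[(x_1-x_2+y_1-y_2)^2+(h_1-h_2)^2\right].
\end{aligned}\tag{31}
$$

We evaluate Eq. (25) with a matrix form of the Kac–van Moerbeke flow$^{17}$, using the known relation between such flows and matrix factorizations$^{18}$:

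$$
2\dot A=BB^TA-AB^TB,\qquad 2\dot B=BA^TA-AA^TB.\tag{32}
$$

It conserves $\|A\|^2+\|B\|^2$, where $\|A\|^2=\mathrm{tr}\,A^TA$, and so exists for all $t$. With the notation $X_+=X_0/2+X_1z$, it reads $\dot D=(DD^*)_+D-DL_+$. Hence it conserves $f$, and $\dot L=[L_+,L]$. The solution of $\dot{\mathcal R}=L_+\mathcal R$, $\mathcal R(0)=1$, is analytic and invertible in $z$. It satisfies $L(t)=\mathcal RL(0)\mathcal R^{-1}$ and $\mathcal R^*\mathcal R=e^{tL(0)}$.

In $\Lambda=b_0+b_1L$, the functions $b_0,b_1$ are real, invariant under $z\to1/z$, and conserved. Also $b_1>0$, since it is a divided difference of the logarithm. Let $v_k$ be its Fourier coefficients, and put $U=v_0>0$. If $a$ collects the positive modes of $b_0$ and $b_1$, then $\Lambda=a^*+\mathrm{const}+UL+a$. Up to a positive constant, $\mathcal R(sU)e^{sa}$ is therefore an analytic invertible factor of $L(0)^s$. The same holds from any initial time.

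Set $\vartheta=\|L_1\|^2=\|A^TB\|^2$ and $\tilde\vartheta=\|BA^T\|^2$. For $s=1$, uniqueness of the factorization shows that $D(t)D(t)^*$ and $L(t+U)$ are conjugate by a constant unitary matrix. Using Eq. (24) as well, we find

$$
\tilde\vartheta(t)=\vartheta(t+U),\qquad (\ln\tau_{\Lambda(t)})''(s)=N\big(\Lambda(t+sU)\big)=\mathrm{const}+U^2\vartheta(t+sU).\tag{33}
$$

For the last equality, note that $\Lambda_k=(b_0)_k+v_kL_0+v_{k-1}L_1+v_{k+1}L_1^T$. The traces of $L_0$, $L_1$, $L_0L_1$ and $L_1^2$ are conserved, and so is $\|L_0\|^2+2\vartheta$. The only varying term in $N(\Lambda)$ is thus $\vartheta\sum_{k\ge1}k(v_{k-1}^2-2v_k^2+v_{k+1}^2)=U^2\vartheta$.

To integrate the flow, put $Z=(\|B\|^2-\|A\|^2)/2$, so that $\dot Z=\tilde\vartheta-\vartheta$. Represent $A$ and $B$ as the real-linear maps $v\mapsto\alpha_0v+\beta_0\bar v$ and $v\mapsto\alpha_1v+\beta_1\bar v$ of $\mathbb C$, and put $\alpha=\alpha_0\bar\alpha_1$, $\beta=\beta_0\bar\beta_1$. Direct multiplication gives

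$$
\tilde\vartheta+\vartheta=\|A\|^2\|B\|^2+16\,\mathrm{Re}\,\alpha\,\mathrm{Re}\,\beta,\qquad \tilde\vartheta-\vartheta=16\,\mathrm{Im}\,\alpha\,\mathrm{Im}\,\beta .
$$

The numbers $2|\alpha_0\pm\alpha_1|$ and $2|\beta_0\pm\beta_1|$ are the sums and differences of the energies at $z=\pm1$. Hence $\mathrm{Re}\,\alpha$ and $\mathrm{Re}\,\beta$ are conserved, while $16(\mathrm{Im}\,\alpha)^2=r_+^2/4-(Z-\kappa)^2$ and $16(\mathrm{Im}\,\beta)^2=r_-^2/4-(Z+\kappa)^2$. Therefore

$$
\dot Z^2=\mathcal Q(Z)\equiv\Big[(Z-\kappa)^2-\frac{r_+^2}4\Big]\Big[(Z+\kappa)^2-\frac{r_-^2}4\Big],\qquad \vartheta=\mathrm{const}-\frac{Z^2+\dot Z}2.\tag{34}
$$

We may assume that $\dot Z(0)\ne0$ and that $\mathcal Q$ has simple zeros. These conditions hold on a dense set, and the final formula is continuous. Then $Z$ is an elliptic function of order two with a real period lattice, whose least positive period we call $2\omega$. Its poles have residues $\mp1$ and no constant terms, because $\mathcal Q$ is monic and has no cubic term.

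Let $u$ be $t$ measured from a pole of residue $-1$, and let $\wp,\zeta,\sigma$ be the Weierstrass functions$^{19}$ of the lattice. Comparing principal parts in Eq. (34) gives $\vartheta=\mathrm{const}-\wp(u)$. The first relation of Eq. (33) then gives $Z=\zeta(u+U)-\zeta(u)-\zeta(U)$. The second shows that $\tau_{\Lambda(t)}(s)=e^{cs^2/2+c's}\sigma(u+sU)/\sigma(u)$, with $c$ independent of $t$. From Eq. (25) and $\mathcal E(L)=\tau_\Lambda(1)\tau_\Lambda(-1)$ we get

$$
m_1^2=e^{-c/4}\frac{\sigma(u+U/2)^2}{\sigma(u)\sigma(u+U)},\qquad \mathcal E(L)=e^{c}\,\frac{\sigma(u+U)\sigma(u-U)}{\sigma(u)^2}.\tag{35}
$$

The constant $c$ is fixed by computing $\mathcal E(L)$ in another way. Let $e_k$ be the Fourier coefficients of $1/\det L$. Since $L$ is $2\times2$, Eq. (7) with $l=1$ gives, along the flow,

$$
\mathcal E(L)=f_0^2\det\left[e_0L_0+e_1(L_1+L_1^T)\right]=\mathrm{const}+f_0^2(e_0^2-e_1^2)\,\vartheta.\tag{36}
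$$

Equation (7) with $l=2$, applied to the scalar symbol $|f|^2$, for which $\mathcal E=1/\Phi$, gives $e_0^2-e_1^2=1/(f_0^4\Phi)$. On the other hand, the second expression in Eq. (35) equals $e^c\sigma(U)^2[\wp(U)-\wp(u)]$. Comparing the coefficients of $\wp(u)$, we obtain $e^{-c}=f_0^2\Phi\,\sigma(U)^2$.

We also need the inequality $U<2\omega$. Replace $L$ by $L+\varepsilon$, $\varepsilon\ge0$. This leaves $\vartheta(t)$ and the lattice unchanged, while $U$ varies continuously and tends to zero as $\varepsilon\to\infty$. If $U$ were a period for some $\varepsilon$, the second formula of Eq. (35) would make $\mathcal E(L+\varepsilon)$ independent of $t$. This contradicts the analogue of Eq. (36), in which $e_0>|e_1|$. Hence $0<U<2\omega$.

On the interval $-U<u<0$, the function $Z$ is therefore real and finite, tends to $+\infty$ at both ends, and is stationary only at $u=-U/2$. Its value there is thus the largest zero $Z_*=\kappa+r_+/2$ of $\mathcal Q$. Comparing poles and zeros, and then expanding to second order about $u=-U/2$, we find

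$$
\frac{\sigma(u+U/2)^2}{\sigma(u)\sigma(u+U)}=\frac{\sigma(U/2)^2}{\sigma(U)}(Z_*-Z),\qquad \frac{\sigma(U/2)^4}{\sigma(U)}=\frac4{\mathcal Q'(Z_*)}.\tag{37}
$$

All the elliptic functions now cancel from Eq. (35), leaving $m_1^8=16f_0^2\Phi\,(Z_*-Z)^4/\mathcal Q'(Z_*)^2$. At $t=0$ this is

$$
\boxed{\;m_1^4=\frac{4\kappa\sqrt{f(1)f(-1)}}{x_1x_2}\;\frac{\left[r_++(x_1+x_2)^2-(y_1+y_2)^2+h_2^2-h_1^2\right]^2}{r_+\left[(r_++4\kappa)^2-r_-^2\right]}\;}\tag{38}
$$

where $f(\pm1)=(x_1\pm y_2)(x_2\pm y_1)\mp h_1h_2$ and $r_\pm$ are given by Eq. (31). The formula holds in the whole ordered region, and $m_2$ follows by interchanging the indices 1 and 2.

For uniform couplings with $x=1$, Eq. (38) reduces to the Barouch–McCoy result $m^8=[(1+y)^2-h^2](1-y)^2$. In zero field it gives $m^8=(1-y_1^2/x_2^2)(1-y_2^2/x_1^2)$, in agreement with Ref. 7. In that case $\mathcal A_n=(1-\delta)^{-2}$, which shows that the points $M=\pm1$ must be excluded from Eq. (28). The formula also shows that $m_1=m_2$ precisely when $|h_1|=|h_2|$, however the exchange alternates.

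As an example with a larger cell, we take the superlattice of Ref. 1, with $n_A=n_B=2$, $J=1$, $J_A=0.8$, $J_B=0.7$, $\gamma=0.1$, $\gamma_A=\gamma_B=0.2$ and $h_B=2h_A=2h$. Here $\delta=36/121$, and

$$
f_0\,\mathrm{tr}\,M=4h^4-1.722\,h^2+0.07931961,\qquad f_0(1+\delta)=0.079128.\tag{39}
$$

The positive critical fields are $h_{c1}\simeq0.01055$, $h_{c2}\simeq0.36506$, $h_{c3}\simeq0.54519$ and $h_{c4}\simeq0.65604$. They agree with Ref. 1, except that the third is printed there as $0.54579$. The chain is ordered for $h_{c1}<h<h_{c2}$ and for $h_{c3}<h<h_{c4}$, where its magnetization is given by Eq. (21). All four zeros are simple, so by Eq. (29) the magnetization of every site vanishes at each transition with exactly the two-dimensional Ising exponent $1/8$.
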